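# Cutting a cake in unequal shares: 2n − 2 cuts suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a cake can be divided among $n$ agents with arbitrary entitlements using at most $2n-2$ cuts, so that each agent receives exactly her entitlement in her own measure. This is optimal and proves a conjecture of Segal-Halevi. The best previous bound was $3n-4$. We also show that $n$ measures can be split simultaneously in any rational proportion $\ell/k$ with at most $2n(1-1/k)$ cuts, confirming a conjecture of Goldberg and Li. Finally, we determine to within one the number of cuts needed to divide a cake unanimously among families with arbitrary entitlements.

## 1. Introduction

All measures are finite, non-atomic Borel measures on $[0,1]$, so we ignore finite sets. Write $[k]=\{1,\dots,k\}$.

An *allocation* is a step function $X:[0,1]\to[k]$. The share of label $j$ is $X_j=X^{-1}(j)$. A *cut* is a point where $X$ changes value, and $c(X)$ is the number of cuts. A sequence of labels is *noncrossing* if it has no subsequence $i,j,i,j$ with $i\ne j$. An allocation is noncrossing if its labels, read from left to right, form such a sequence.

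### 1.1 Unequal entitlements

Suppose $n$ agents have probability measures $\mu_1,\dots,\mu_n$ and entitlements $\alpha_1,\dots,\alpha_n\ge0$ with sum $1$. How many cuts are needed to ensure $\mu_i(X_i)\ge\alpha_i$ for all $i$?

For equal entitlements the classical answer is $n-1$. For general entitlements, Segal-Halevi [11] showed that $2n-2$ cuts may be necessary and that $O(n\log n)$ suffice. He conjectured that $2n-2$ always suffice. Crew, Narayanan and Spirkl [2] proved the upper bound $3n-4$ and repeated the conjecture. Theirs is the bound still quoted in October 2026 [7], and it leaves even the case $n=3$ open. The version with equalities $\mu_i(X_i)=\alpha_i$ is Problem 5.7 in the survey of McGinnis and Zerbib [10]. We settle both versions.

**Theorem 1.** *For all probability measures $\mu_1,\dots,\mu_n$ and all $\alpha_1,\dots,\alpha_n\ge0$ with sum $1$, there is a noncrossing allocation $X$ with at most $2n-2$ cuts such that $\mu_i(X_i)=\alpha_i$ for every $i$.*

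Since the shares are exact, the theorem also applies to chores, where agent $i$ wants $\mu_i(X_i)\le\alpha_i$.

### 1.2 Consensus division in a given ratio

Here one seeks a single set to which $n$ probability measures all give the value $\alpha$. For $\alpha=1/2$, Hobby and Rice [6] showed that $n$ cuts suffice. For any $\alpha$ and $n\ge2$, Stromquist and Woodall [14] showed that $2n-2$ suffice.

For $\alpha=\ell/k\in(0,1)$ in lowest terms, Goldberg and Li [5] proved that $2n(1-1/k)-k$ cuts may be necessary. They conjectured that this is tight for every rational ratio, up to the additive constant. They proved the upper bound $2n(1-1/k)$ for a subset of the rationals. For prime $k$ that subset contains only $1/k$ and $(k-1)/k$, so it misses, for example, $2/5$. We prove the bound for all ratios.

**Theorem 2.** *Let $k\ge1$ and $0\le\ell\le k$ be integers, and let $\mu_1,\dots,\mu_n$ be signed measures. There is an allocation $X:[0,1]\to[2]$ with at most $2n(1-1/k)$ cuts such that $\mu_i(X_1)=\frac{\ell}{k}\mu_i([0,1])$ for every $i$.*

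### 1.3 Families

Segal-Halevi and Nitzan [12] consider $n$ agents grouped into $k$ families. Every member of a family must value the family's share at least at its entitlement. Their method gives $O(n\log k)$ cuts. For equal entitlements they also prove the upper bound $(n-1)(k-1)$ and give instances requiring $n-1$ cuts. We remove the logarithm and determine the leading constant.

**Theorem 3.** *Let $n$ agents with signed measures $\mu_1,\dots,\mu_n$ be grouped into $k$ families, with agent $i$ in family $f(i)$. Let $\alpha_1,\dots,\alpha_k\ge0$ have sum $1$. There is an allocation with*
$$\mu_i(X_{f(i)})=\alpha_{f(i)}\,\mu_i([0,1])\qquad\text{for all } i$$
*that has*

*(a) at most $2n-1$ cuts in general;*

*(b) at most $2n(1-1/k)$ cuts if all $\alpha_j=1/k$.*

*For all $2\le k\le n$, some instances require at least $2n-2$ cuts in (a), and some require more than $2n(1-1/k)-2k$ cuts in (b). These lower bounds hold for probability measures, even with "$\ge$" in place of "$=$".*

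### 1.4 Method

Our balancing argument is in the spirit of Soberón's treatment of fair division with more participants than allocations [13]. He keeps more participants than will be served and records them in a matrix. He uses topology to make its row sums equal, and then extracts a solution using permutation matrices or double counting.

We work with whole allocations. Although we need only one allocation, we build $p$ candidates. At each point of the cake, a permutation matrix says which candidate copies which of $p$ given allocations. Topology makes the row sums equal, so that all candidates are fair. Double counting then finds a candidate with few cuts.

Where Soberón uses a degree argument, we use the $\mathbb Z_p$ Borsuk–Ulam theorem, as Alon did for necklaces [1]. Keeping the cheapest of several equal parts is also a step in [14] and [5]. The new point is that the permutation need only change by transpositions, each of which affects just two candidates.

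This proves Theorems 2 and 3 (Sections 3 and 4), and hence Segal-Halevi's conjecture up to one cut. To save the last cut, Section 5 replaces the topological step by a bijection. That section is logically independent of Sections 3 and 4.

## 2. Two standard facts

**Lemma 4.** *Every sequence of allocations $[0,1]\to[k]$ with at most $c$ cuts has a subsequence $X^{(1)},X^{(2)},\dots$ and a limit allocation $X$ such that $c(X)\le c$ and $\nu(X^{(h)}_j)\to\nu(X_j)$ for every $j$ and every signed measure $\nu$. If all $X^{(h)}$ are noncrossing, so is $X$.*

*Proof.* Pass to a subsequence along which the label sequence is constant and the cut points converge. The distribution function of $\nu$ is continuous. An interval that shrinks to a point only deletes a term from the label sequence. ∎

**Lemma 5** (Davenport–Schinzel [3])**.** *A noncrossing allocation with labels in $[n]$ has at most $2n-2$ cuts.*

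*Proof.* List the labels of the maximal intervals on which the allocation is constant. Suppose a term $i$ is not the first occurrence of its label, and let $j\ne i$ be the preceding term. That term is the last occurrence of $j$, since otherwise $i,j,i,j$ appears.

There are at most $n$ first occurrences. At most $n-1$ last occurrences are followed by another term. So the list has at most $2n-1$ terms. ∎

## 3. Balancing with transpositions

For permutations $\pi,\pi'\in S_p$, let $\delta(\pi,\pi')$ be the least number of transpositions whose product is $\pi^{-1}\pi'$. This metric is invariant under left and right multiplication. The permutations $\pi$ and $\pi'$ differ at no more than $2\delta(\pi,\pi')$ arguments.

A *path* is a step function $\sigma:[0,1]\to S_p$, written $x\mapsto\sigma_x$. If its successive values are $\pi_0,\dots,\pi_m$, its *length* is
$$|\sigma|=\sum_{h=1}^m\delta(\pi_{h-1},\pi_h).$$

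**Lemma 6 (balancing).** *Let $p$ be prime, let $d\ge1$, and let $\omega_1,\dots,\omega_p$ be $\mathbb R^d$-valued measures. There is a path $\sigma$ with $|\sigma|\le d(p-1)$ for which each of the row sums*
$$R_t(\sigma)=\sum_{s=1}^p\omega_s\big(\{x:\sigma_x(t)=s\}\big),\qquad t\in[p],$$
*equals $\bar\omega=\frac1p\sum_s\omega_s([0,1])$.*

Let $E_N$ be the join of $N+1$ copies of the discrete space $\mathbb Z_p$, with the diagonal action. We use the following case of Dold's theorem ([4]; see [9, §6.2]):

> Suppose $\mathbb Z_p$ acts orthogonally on $\mathbb R^N$ and freely on the unit sphere $S^{N-1}$. Then there is no continuous equivariant map $E_N\to S^{N-1}$.

*Proof of Lemma 6.* Let $\lambda$ be the sum of Lebesgue measure and the total variations of all coordinates of all the $\omega_s$. Let $K_N$ be the set of paths of length at most $N$, with the metric
$$D(\sigma,\tau)=\lambda(\{x:\sigma_x\ne\tau_x\}).$$
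Each $R_t$ is Lipschitz in this metric.

**Step 1: the inclusion $\iota:K_N\to K_{N+1}$ is null-homotopic.**

For $v\in[p]$ and $\pi\in S_p$, define
$$\rho_v(\pi)=\pi\circ(v\ u),\qquad u=\pi^{-1}(v),$$
where $(v\ v)$ means the identity. Then $\delta(\pi,\rho_v(\pi))\le1$. Also, $\rho_v(\pi)$ fixes $v$ and every fixed point of $\pi$. Hence $\rho_1\circ\dots\circ\rho_p$ sends every permutation to the identity.

We claim that $\rho_v$ does not increase distances. It suffices to compare $\pi$ with $\pi'=\pi\circ(a\ b)$. Let $u'$ be the image of $u$ under $(a\ b)$. Then
$$\rho_v(\pi)^{-1}\rho_v(\pi')=(v\ u)(a\ b)(v\ u').$$
If $\{a,b\}$ and $\{u,v\}$ are disjoint, this product is $(a\ b)$. Otherwise it permutes the set $\{a,b,u,v\}$, which has at most three elements, and it fixes $v$. So it is a transposition or the identity. This proves the claim.

Applying $\rho_v$ pointwise therefore gives a continuous map $K_N\to K_N$. For $y\in[0,1]$, let $H_y(\sigma)$ equal $\rho_v(\sigma_x)$ for $x<y$ and $\sigma_x$ for $x\ge y$. The jumps to the left of $y$ do not grow. The jump at $y$ grows by at most $1$, and the other jumps are unchanged. Thus $H_y(\sigma)\in K_{N+1}$. For $y\le y'$,
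$$D\big(H_y(\sigma),H_{y'}(\tau)\big)\le D(\sigma,\tau)+\lambda([y,y']),$$
so $H$ is a homotopy from $\iota$ to $\iota\circ\rho_v$.

Repeating this, $\iota$ is homotopic to $\iota\circ\rho_1\circ\dots\circ\rho_p$, which is constant.

**Step 2: there is an equivariant map $\varphi_N:E_N\to K_N$.**

Let $\gamma\in S_p$ be the cycle $t\mapsto t+1 \pmod p$. The generator of $\mathbb Z_p$ acts on paths by replacing $\sigma_x$ with $\sigma_x\circ\gamma$. This preserves length and the metric $D$, and it shifts $(R_1,\dots,R_p)$ cyclically.

Let $\varphi_0$ send $g\in\mathbb Z_p$ to the constant path $\gamma^g$. Suppose $\varphi_N$ is given. The space $E_{N+1}=E_N*\mathbb Z_p$ consists of $p$ cones over $E_N$. They meet only in $E_N$ and are permuted cyclically. By Step 1, $\varphi_N$ extends over one cone as a map into $K_{N+1}$. Extending over the other cones by equivariance gives $\varphi_{N+1}$.

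**Step 3: equal row sums.**

Take $N=d(p-1)$. Every $\sigma_x$ is a permutation, so $\sum_tR_t(\sigma)=p\bar\omega$. Hence $\sigma\mapsto(R_t(\sigma)-\bar\omega)_{t\in[p]}$ is an equivariant map from $K_N$ to
$$W=\Big\{(y_1,\dots,y_p)\in(\mathbb R^d)^p:\ \sum_t y_t=0\Big\}.$$
The space $W$ has dimension $N$. Since $p$ is prime, cyclic shifts act freely on $W\setminus\{0\}$. If the map had no zero, normalizing it and composing with $\varphi_N$ would contradict Dold's theorem. ∎

**Theorem 7 (mixing).** *Let $\nu_1,\dots,\nu_k$ be $\mathbb R^d$-valued measures, and put $\Phi(X)=\sum_j\nu_j(X_j)$. For every prime $p$ and all allocations $A^1,\dots,A^p$, there is an allocation $X$ with*
$$\Phi(X)=\frac1p\sum_{s=1}^p\Phi(A^s)
\qquad\text{and}\qquad
c(X)\le\frac1p\sum_{s=1}^pc(A^s)+2d\Big(1-\frac1p\Big).$$

*Proof.* Apply Lemma 6 to the measures $\omega_s(Z)=\sum_j\nu_j(Z\cap A^s_j)$, and let $\sigma$ be the resulting path. Define $p$ candidate allocations by
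$$X^t(x)=A^{\sigma_x(t)}(x),\qquad t\in[p].$$
Then $\Phi(X^t)=R_t(\sigma)=\frac1p\sum_s\Phi(A^s)$ for every $t$.

Now count their cuts. Fix $x\in(0,1)$, and let $\pi,\pi'$ be the values of $\sigma$ just to the left and right of $x$. At most $2\delta(\pi,\pi')$ indices $t$ have $\pi(t)\ne\pi'(t)$. For any other $t$, the candidate $X^t$ has a cut at $x$ only if $A^{\pi(t)}$ does. Since $\pi$ is injective, summing over $x$ gives
$$\sum_t c(X^t)\le\sum_s c(A^s)+2|\sigma|\le\sum_s c(A^s)+2d(p-1).$$
Take the candidate with the fewest cuts. ∎

## 4. Proofs of Theorems 2 and 3

Both inductions below use the identity
$$\frac1p\cdot2n\Big(1-\frac1{k'}\Big)+2n\Big(1-\frac1p\Big)=2n\Big(1-\frac1{pk'}\Big).\tag{1}$$

### Proof of Theorem 2

Put $\Phi(X)=(\mu_i(X_1))_{i\in[n]}$, so $d=n$. We use induction on $k$. If $\ell\in\{0,k\}$, no cuts are needed, and this covers $k=1$.

Otherwise write $k=pk'$ with $p$ prime. Write $\ell=ak'+\ell'$ with $0\le a\le p-1$ and $0\le\ell'<k'$. Apply Theorem 7 to the following $p$ allocations:

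- one solution for the ratio $\ell'/k'$ with at most $2n(1-1/k')$ cuts;
- $a$ copies of the constant allocation with label $1$;
- $p-1-a$ copies of the constant allocation with label $2$.

The result realizes the ratio $(\ell'/k'+a)/p=\ell/k$. By (1), it has at most $2n(1-1/k)$ cuts. ∎

### Proof of Theorem 3

Put $\Phi(X)=(\mu_i(X_{f(i)}))_{i\in[n]}$. This has the form required in Theorem 7 with $d=n$: the $i$-th coordinate of $\nu_j$ is $\mu_i$ if $f(i)=j$, and $0$ otherwise.

**(a)** Suppose first that all $p\alpha_j$ are integers for some prime $p$. Apply Theorem 7 to $p$ constant allocations, $p\alpha_j$ of which have label $j$. The result has the required values. It has at most $2n(1-1/p)<2n$ cuts, hence at most $2n-1$.

As $p$ ranges over the primes, such vectors $\alpha$ are dense in the simplex. Lemma 4 gives the general case.

**(b)** We use induction on $k$. For $k=1$ no cuts are needed. Otherwise write $k=pk'$ with $p$ prime. Split the families into $p$ groups of $k'$ families each, and let $n_s$ be the number of agents in group $s$.

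By induction, there is an allocation $A^s$ of the whole cake among the families of group $s$ that gives each of these agents exactly the fraction $1/k'$. It has at most $2n_s(1-1/k')$ cuts. Agents outside group $s$ get nothing in $A^s$. Mixing $A^1,\dots,A^p$ gives every agent the fraction $1/k$. The bound follows from $\sum_s n_s=n$ and (1).

**Lower bounds.** We adapt the example of [11]. Split $[0,1]$ into $2r+1$ equal consecutive cells, where $r\ge1$. There are $r$ *small* agents, each with the uniform probability measure on a different even cell. Every other agent is *large* and has the uniform probability measure $\eta$ on the union of the odd cells. Each family consists either of small agents or of one large agent. All entitlements are positive.

Consider an allocation that satisfies everyone. Let $Y$ be the union of the shares of the small agents' families, and let $\beta$ be the total entitlement of these families. Then $Y$ has positive length in each even cell, and $\eta(Y)\le\beta$. So $Y$ contains at most $\lfloor\beta(r+1)\rfloor$ odd cells.

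Choose inside each even cell a point of $Y$ that is not a cut. These points split $[0,1]$ into $r+1$ segments, each containing one odd cell. If that cell is not contained in $Y$, the segment contains at least two cuts, or at least one if it is the first or last segment. Therefore
$$c(X)\ge2\big(r+1-\lfloor\beta(r+1)\rfloor\big)-2.$$

For (a), take one large agent, distribute $r=n-1$ small agents among the other $k-1$ families, and take $\beta<1/n$. This gives $c(X)\ge2n-2$.

For (b), take $k-1$ large agents and one family of $r=n-k+1$ small agents. Then $\beta=1/k$, and
$$c(X)\ge2(n-k+2)(1-1/k)-2>2n(1-1/k)-2k.\qquad∎$$

The case $k=n$ of the lower bound in (a) shows that Theorem 1 is optimal.

## 5. The last cut: proof of Theorem 1

We first solve a discrete problem. Each agent enters at a chosen place in the cake. The cake always goes to the most recent entrant who is not yet satisfied. We count the choices of entry points that fail by running the process backwards.

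This rule is the preemptive last-come-first-served discipline of queueing theory, where time reversal is a classical tool [8]. The resulting identity resembles the ballot theorem of Takács [15].

### 5.1 Nestings and scans

Let $w=w_1\cdots w_L$ be a word over the alphabet $[n]$. Fix positive integer *quotas* $m_1,\dots,m_n$.

A *nesting* in $w$ is a family of integer intervals $J_j=[a_j,b_j]\subseteq[L]$, indexed by a set $S\subseteq[n]$ of letters, with the following properties.

- **(N1)** $w_{a_j}=w_{b_j}=j$ for each $j\in S$.
- **(N2)** Any two of the intervals are disjoint or nested.
- **(N3)** Each $j\in S$ owns exactly $m_j$ positions that carry the letter $j$. Here $j$ *owns* a position if $J_j$ is the smallest interval of the family containing it.

By (N1), different intervals have no common endpoint, so $j$ owns $a_j$ and $b_j$. The definition is symmetric under reversing the word.

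Now suppose that for each $j\in S$ we mark one position $a_j$ carrying the letter $j$. The *scan* from these marks starts with an empty stack and does the following for $x=1,\dots,L$.

1. If $x=a_j$ for some $j$, push $j$ onto the stack.
2. If the stack is nonempty, give position $x$ to the letter on top.
3. If that letter, say $j$, has now received $m_j$ positions carrying the letter $j$, pop it and set $b_j=x$.

The scan *succeeds* if the stack is empty at the end.

**Lemma 8.**

*(i) The intervals $[a_j,b_j]$ produced by a successful scan form a nesting.*

*(ii) The scan from the left endpoints of a nesting succeeds and reproduces that nesting.*

*(iii) In any scan, the sequence of recipients of positions is noncrossing.*

*The mirror statements hold for scans from right to left.*

*Proof.* (i) The letter $j$ is on the stack exactly during $[a_j,b_j]$, and it is popped at a position carrying $j$. The stack discipline makes these intervals nested or disjoint, with the smallest current interval on top. So receiving a position is the same as owning it.

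(ii) We show by induction on $x$ that, after step 1 at position $x$, the stack lists the intervals containing $x$ in order of inclusion, with the smallest on top. As long as this holds, each position is given to its owner. The last position owned by $j$ is $b_j$, and it carries the letter $j$. So $j$ reaches its quota and is popped exactly at $b_j$. This maintains the claim.

(iii) Suppose $x_1<x_2<x_3$ are given to $i,j,i$ with $i\ne j$. Then $j$ lies above $i$ at $x_2$, so $j$ is popped before $x_3$. It is never pushed again. ∎

### 5.2 The counting lemma

**Lemma 9.** *Suppose every letter of $[n]$ occurs exactly $q$ times in $w$, and put $M=\sum_i(m_i-1)$.*

*(a) If $M<q$, there is a noncrossing labelling $[L]\to[n]$ in which, for each $i$, at least $m_i$ positions carrying the letter $i$ have label $i$.*

*(b) If $M>q$, the same holds with "at most" in place of "at least".*

*Proof.* We count one set in two ways.

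Let $i\in[n]$ and $1\le s<m_i$. Let $w^{i,s}$ denote the word $w$ with one more letter $i$ appended at position $L+1$, and with the quota of $i$ changed to $s+1$. A *configuration* consists of:

- such a pair $(i,s)$;
- a nesting $(J_j)_{j\in S}$ in $w^{i,s}$ with $i\in S$, in which $J_i=[a_i,L+1]$ contains all the other intervals;
- for each $j\notin S$, a *spare mark*, that is, a position to the left of $a_i$ carrying the letter $j$.

Let $\Omega$ be the set of configurations.

**Counting from the left.** There are $q^n$ ways to mark one occurrence $a_j$ of every letter $j$ in $w$. Let $G$ be the number of these markings whose scan succeeds. We claim that
$$|\Omega|=q^n-G.\tag{2}$$

Take a marking whose scan fails. Let $i$ be on top of the final stack, and let $s$ be the number of positions carrying $i$ that it has received. Then $1\le s<m_i$. Put $S=\{j:a_j\ge a_i\}$. Every letter of $S\setminus\{i\}$ has been popped, since otherwise it would lie above $i$.

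From position $a_i$ on, the letters below $i$ play no role. So the scan of $w^{i,s}$ from the marks $(a_j)_{j\in S}$ agrees with the original scan on $[a_i,L]$, and then pops $i$ at $L+1$. By Lemma 8(i) it produces a nesting. With $(a_j)_{j\notin S}$ as spare marks, this is a configuration.

Conversely, given a configuration, mark its left endpoints and its spare marks, and scan $w$. By Lemma 8(ii), and because $s<m_i$, the scan follows the given nesting on $[a_i,L]$. It ends with $i$ on top, having received $s$ positions carrying $i$. The two constructions are mutually inverse, which proves (2).

**Counting from the right.** Consider triples $(i,s,(b_j)_{j\ne i})$, where $1\le s<m_i$ and each $b_j$ is a position of $w$ carrying $j$. There are $Mq^{n-1}$ triples.

Given a triple, scan $w^{i,s}$ from right to left, using the marks $b_j$ and $b_i=L+1$. Stop as soon as $i$ is popped. Let $C$ be the number of triples for which $i$ is never popped. We claim that
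$$|\Omega|=Mq^{n-1}-C.\tag{3}$$

Suppose $i$ is popped, at position $a_i$. It was at the bottom of the stack, so all letters pushed so far have been popped. By the mirror of Lemma 8(i), their intervals form a nesting whose outermost interval is $[a_i,L+1]$. The marks not yet reached lie to the left of $a_i$, and we take them as spare marks. This is a configuration.

Conversely, the pair $(i,s)$, the right endpoints and the spare marks of a configuration form a triple. By the mirror of Lemma 8(ii), its scan returns that configuration. These constructions are also mutually inverse, which proves (3).

**Conclusion.** Equations (2) and (3) give
$$\boxed{\,G-C=q^{\,n-1}(q-M).\,}$$

If $M<q$, then $G>0$. A successful scan gives each $i$ exactly $m_i$ positions carrying $i$, and its recipients form a noncrossing sequence. Give each unassigned position the label of the closest assigned position to its left, or of the first assigned position if there is none. This only repeats adjacent terms, so the labelling is noncrossing. This proves (a).

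If $M>q$, then $C>0$. In a right-to-left scan where $i$ is never popped, the stack is never empty, so every position of $w$ is given to some letter. No letter $j$ receives more than $m_j$ positions carrying $j$. The labelling is noncrossing by Lemma 8(iii). This proves (b). ∎

### 5.3 From words to measures

Agents with $\alpha_i=0$ can be given nothing, so assume all $\alpha_i>0$.

We may also assume that each $\mu_i$ is positive on every nondegenerate interval. Indeed, suppose Theorem 1 holds in that case. Apply it to the measures $(1-\varepsilon)\mu_i+\varepsilon\,\mathrm{Leb}$. The resulting allocation satisfies $|\mu_i(X_i)-\alpha_i|\le\varepsilon$ for all $i$. Now let $\varepsilon\to0$ and use Lemma 4.

**Lemma 10.** *There are noncrossing allocations $Y$ and $Z$ with $\mu_i(Y_i)\ge\alpha_i\ge\mu_i(Z_i)$ for all $i$.*

*Proof.* Fix $q$. For each $i$, split $[0,1]$ into $q$ intervals of $\mu_i$-measure $1/q$, and place a *bead of type $i$* in the interior of each. Choose the $nq$ beads at distinct points. Their types, read from left to right, form a word in which every letter occurs $q$ times.

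A noncrossing labelling of this word gives a noncrossing allocation $X$, by cutting between consecutive beads with different labels. An interval containing exactly $b$ beads of type $i$ has $\mu_i$-measure within $2/q$ of $b/q$. By Lemma 5, $X_i$ consists of fewer than $2n$ intervals. Hence
$$\Big|\mu_i(X_i)-\frac1q\,\#\{\text{beads of type } i \text{ in } X_i\}\Big|\le\frac{4n}{q}.$$

With $m_i=\lceil\alpha_iq\rceil$ we have $M<q$. Lemma 9(a) gives an allocation with $\mu_i(X_i)\ge\alpha_i-4n/q$ for all $i$.

With $m_i=\lfloor\alpha_iq\rfloor+2$ we have $M>q$. Lemma 9(b) gives an allocation with $\mu_i(X_i)\le\alpha_i+(4n+2)/q$ for all $i$.

Let $q\to\infty$ and apply Lemma 4 to each of the two sequences. ∎

By Lemma 5, the allocation $Y$ already has the property conjectured by Segal-Halevi. It remains to make the shares exact.

### 5.4 Exact shares

Extend each $\mu_i$ to $[0,\infty)$ by using Lebesgue measure beyond $1$. Then $F_i(x)=\mu_i([0,x])$ is an increasing homeomorphism of $[0,\infty)$.

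A *pattern* is a finite noncrossing sequence $P=(i_1,\dots,i_r)$ in which every label of $[n]$ occurs. Given *amounts* $t_1,\dots,t_r\ge0$, define
$$x_0=0,\qquad x_h=F_{i_h}^{-1}\big(F_{i_h}(x_{h-1})+t_h\big).$$
Thus $[x_{h-1},x_h]$ is worth exactly $t_h$ to agent $i_h$. The *end* $x_r$ is a continuous function of the amounts and is nondecreasing in each of them.

Call the amounts *exact* if $\sum_{h:\,i_h=i}t_h=\alpha_i$ for every $i$. Let $I(P)$ be the set of ends of exact amounts for $P$. The exact amounts form a nonempty convex set, so $I(P)$ is a nonempty interval. Let $I$ be the union of the sets $I(P)$ over all patterns.

**The set $I$ is an interval.** If a pattern $P'$ is a subsequence of $P$, then $I(P')\subseteq I(P)$, because the extra terms can be given amount $0$. Every pattern contains a permutation of $[n]$ as a subsequence. Two permutations $(\dots,i,j,\dots)$ and $(\dots,j,i,\dots)$ that differ by an adjacent swap are both subsequences of the pattern $(\dots,i,j,i,\dots)$. So any two sets $I(P)$ are joined by a finite chain of such sets in which consecutive members intersect.

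**The set $I$ contains a number at most $1$.** The label sequence of $Y$ is a pattern, since all $\alpha_i>0$. Take as amounts the values of its intervals to their owners. The end is then $1$. Since $\mu_i(Y_i)\ge\alpha_i$, we can make the amounts exact by decreasing them. The new end is at most $1$.

**The set $I$ contains a number at least $1$.** Start in the same way from $Z$, and append each missing label once, with amount $0$. Since $\mu_i(Z_i)\le\alpha_i$, we can make the amounts exact by increasing them. The new end is at least $1$.

Hence $1\in I$. Choose a pattern and exact amounts with end $1$, and give $[x_{h-1},x_h]$ to agent $i_h$. This is a noncrossing allocation of $[0,1]$ with $\mu_i(X_i)=\alpha_i$ for all $i$. By Lemma 5 it has at most $2n-2$ cuts. This proves Theorem 1. ∎

## 6. What remains open

Section 5 uses positive measures and one agent per share. For signed measures, and for families, Theorem 3(a) leaves a gap of one cut. We have not determined the optimal additive constants in Theorem 2 and Theorem 3(b).

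Crew, Narayanan and Spirkl [2] also proposed a conjecture about splitting a circle into two arcs, which would imply the bound $2n-2$. Our proof does not use that conjecture and does not decide it.

## References

1. N. Alon, Splitting necklaces, *Adv. Math.* 63 (1987), 247–253.
2. L. Crew, B. Narayanan and S. Spirkl, Disproportionate division, *Bull. Lond. Math. Soc.* 52 (2020), 885–890.
3. H. Davenport and A. Schinzel, A combinatorial problem connected with differential equations, *Amer. J. Math.* 87 (1965), 684–694.
4. A. Dold, Simple proofs of some Borsuk–Ulam results, *Contemp. Math.* 19 (1983), 65–69.
5. P. W. Goldberg and J. Li, Consensus division in an arbitrary ratio, *ITCS 2023*; arXiv:2202.06949.
6. C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, *Proc. Amer. Math. Soc.* 16 (1965), 665–670.
7. Y. Kawase, B. Roy and M. A. Sanpui, Exact cut complexity of equal-length proportional cake cutting, arXiv:2610.19733.
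8. F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979.
9. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
10. D. McGinnis and S. Zerbib, Using the KKM theorem, arXiv:2408.03921.
11. E. Segal-Halevi, Cake-cutting with different entitlements: How many cuts are needed?, *J. Math. Anal. Appl.* 480 (2019), 123382.
12. E. Segal-Halevi and S. Nitzan, Fair cake-cutting among families, *Soc. Choice Welf.* 53 (2019); arXiv:1510.03903.
13. P. Soberón, Fair distributions for more participants than allocations, arXiv:2110.03600.
14. W. Stromquist and D. R. Woodall, Sets on which several measures agree, *J. Math. Anal. Appl.* 108 (1985), 241–248.
15. L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes*, Wiley, 1967.
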